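\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\pr{\textsf{P}}
\def\ep{\textsf{E}}
\def\Sbep{\widehat{\mathbb E}}
\def\vSbep{\breve{\mathbb E}}
\def\VP{\mathbb V^{\mathscr P}}
\def\upCapc{\widehat{\mathbb V}}
\def\outCapc{\widehat{\mathbb V}^{\ast}}
\def\lmu{\underline{\mu}}
\def\umu{\overline{\mu}}
\def\lphi{\underline{\varphi}}
\def\uphi{\overline{\varphi}}
\def\dist{\mathrm{dist}}
\def\EN{E^{\mathbb N}}
\def\cl{\rightsquigarrow}

\begin{document}

\begin{center}
{\LARGE\bf Random Limit Sets in the Strong Law of Large Numbers under Sub-linear Expectations}
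\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{~}
\begin{abstract}
{\bf Abstract:} Let $\bm X=(X_1,X_2,\ldots)$ be independent and identically distributed under a regular sub-linear expectation with a compact representation $\mathscr P$. Zhang proved, under uniform integrability, that a random sub-interval of the mean interval is the cluster set of $S_n/n$ with upper capacity $1$ if its end points are continuous or finite-dimensional Borel functions of $\bm X$. He conjectured that all Borel functions are allowed. We disprove the conjecture and find the sharp form of the theorem, for summands in a separable Banach space and with no moment condition. The possible limits of $S_n/n$ form a closed convex set $\Gamma$. A random continuum $K(\bm X)\subset\Gamma$ is almost surely the cluster set under some $P\in\mathscr P$ if, for each open $U$, the set $\{K\subset U\}$ is a countable union of countable intersections of Borel cylinders. For every other Borel $K$, the conclusion fails at every sample point after a suitable recoding of the argument of $K$. In the real case, the lower end point may be any lower limit, and the upper end point any upper limit, of finite-dimensional Borel functions. Finally, Zhang's conjecture holds for the Borel functions of $(X_i)_{i\in I}$ exactly when $I$ has density zero, provided the mean interval is not a point.
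\end{abstract}

\section{Introduction and Notations}\label{sect1}

For independent and identically distributed (i.i.d.) random variables on a probability space, Kolmogorov's strong law leaves only one candidate for the limit of the sample mean $S_n/n$. If the probability is replaced by a family $\mathscr P$ of probabilities, the mean becomes an interval $[\lmu,\umu]$, and the strong law says that the cluster points of $S_n/n$ lie in this interval. Results of this kind are due to Maccheroni and Marinacci \cite{MM} and Ter\'an \cite{Teran14} for independence relative to a capacity, and to Chen \cite{Chen} and Zhang \cite{Zhang16} for independence in the sense of Peng \cite{Peng}. They lead to the converse question.
\begin{description}
\item[Q] {\em Which points and sets, possibly depending on the whole sample, are the limit or the cluster set of $S_n/n$ almost surely under some $P\in\mathscr P$?}
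\end{description}

An example of Ter\'an \cite{Teran18} shows that some regularity of $\mathscr P$ is needed. Under a compactness condition, Zhang \cite{ZhangLLN} showed that the cluster set can be the whole mean set, also for random vectors. Song \cite{Song} obtained every constant of $[\lmu,\umu]$ as a limit and, on the canonical space, every finite-dimensional Borel function with values in this interval. The closest work to ours is Zhang \cite{Zhang}. There the cluster set is any random sub-interval whose end points are continuous or finite-dimensional Borel functions, and it is conjectured that arbitrary Borel functions will do. The same two classes of functions appear in the recent law of the iterated logarithm of Zhang and Song \cite{ZhangSong}.

We show that the conjecture is false and determine how far the theorem extends. The class that we obtain contains non-constant tail functions and the discontinuous functions of the first Baire class. It is the largest possible class that is stable under finite-dimensional recodings of the sample. The probability is always found in $\mathscr P$ itself, no moment condition is imposed, and the summands may be Banach space valued. Section \ref{sectMain} states the results, Section \ref{sectLem} contains the lemmas, and Section \ref{sectProof} gives the proofs. The rest of this section fixes the notation, following \cite{Peng,Zhang}.

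Let $\mathscr H$ be a linear space of real measurable functions on $(\Omega,\mathcal F)$ such that $\varphi(Y_1,\ldots,Y_n)\in\mathscr H$ whenever $Y_i\in\mathscr H$ and $\varphi$ is locally Lipschitz with a Lipschitz constant of polynomial growth. Its bounded elements form $\mathscr H_b$. We write $C_{b,Lip}$ for the bounded Lipschitz functions.

\begin{definition}
A sub-linear expectation is a map $\Sbep:\mathscr H\to[-\infty,\infty]$ which is monotone, preserves constants, is positively homogeneous, and satisfies $\Sbep[Y+Z]\le\Sbep[Y]+\Sbep[Z]$ whenever the right side is defined.
\end{definition}

\begin{definition}
Let $E=\mathbb R^d$. Random vectors $X_1,X_2,\ldots\in\mathscr H^d$ are i.i.d.\ if, for all $n\ge2$, $\varphi\in C_{b,Lip}(E)$ and $\psi\in C_{b,Lip}(E^n)$,
$$\Sbep[\varphi(X_n)]=\Sbep[\varphi(X_1)],\qquad
\Sbep[\psi(X_1,\ldots,X_n)]=\Sbep\Big[\Sbep[\psi(u,X_n)]\big|_{u=(X_1,\ldots,X_{n-1})}\Big].$$
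\end{definition}

The upper capacity and its countably sub-additive version are
$$\upCapc(A)=\inf\{\Sbep[\xi]:I_A\le\xi\in\mathscr H\},\qquad
\outCapc(A)=\inf\Big\{\sum_n\upCapc(A_n):A\subset\bigcup_nA_n\Big\}.$$
Put $\VP(A)=\sup_{P\in\mathscr P}P(A)$. If $\Sbep=\sup_{P\in\mathscr P}E_P$ on $\mathscr H_b$, then $\VP\le\outCapc\le\upCapc$ on $\sigma(\mathscr H)$. For a real $Y$, let $Y^{(c)}=(-c)\vee Y\wedge c$, and let $\vSbep[Y]=\lim_{c\to\infty}\Sbep[Y^{(c)}]$ when the limit exists.

A {\em continuum} is a non-empty compact connected set. The cluster set of a sequence in a metric space is denoted by $C\{y_n\}$. For a non-empty compact set $K$ we write
$$y_n\cl K\quad\text{if}\quad \dist(y_n,K)\to0\ \text{ and }\ C\{y_n\}=K.$$
For a sequence $\bm x$, let $\bm x|n=(x_1,\ldots,x_n)$. A function on $\EN$ is {\em finite-dimensional} if it depends only on $\bm x|n$ for some fixed $n$. A {\em Borel cylinder} is a set whose indicator is a finite-dimensional Borel function. Define
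$$\Sigma=\Big\{\bigcup_{j=1}^\infty\bigcap_{n=1}^\infty F_{j,n}:\ F_{j,n}\subset\EN\text{ are Borel cylinders}\Big\}.$$
This class is closed under countable unions and finite intersections. It contains all $F_\sigma$ sets, because an open subset of $\EN$ is a countable union of open cylinders.

\section{Main Results}\label{sectMain}

Let $\bm X=(X_1,X_2,\ldots)$ be i.i.d.\ with values in $E=\mathbb R^d$. Let $\mathbb B$ be a separable real Banach space and $f:E\to\mathbb B$ a Borel map. Put
$$S_n=\sum_{i=1}^nf(X_i),\qquad s_n(\bm x)=\frac1n\sum_{i=1}^nf(x_i).$$
The {\em real case} is $E=\mathbb B=\mathbb R$, $f(x)=x$. Throughout the paper we assume Zhang's compactness condition.
\begin{description}
\item[\rm (CC)] $\mathscr P$ is a family of probability measures on $\sigma(\mathscr H)$ with $\Sbep=\sup_{P\in\mathscr P}E_P$ on $\mathscr H_b$. For each sequence $\bm Y=(Y_1,Y_2,\ldots)$ in $\mathscr H_b$, the set $\{P\bm Y^{-1}:P\in\mathscr P\}$ of laws on $\mathbb R^{\mathbb N}$ is weakly compact.
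\end{description}
Such a family exists if and only if $\Sbep$ is regular \cite[Lemma 3.1]{Zhang}. It need not be convex. It may be much smaller than $\mathrm{core}(\Sbep)$, the set of all probabilities dominated by $\Sbep$ on $\mathscr H_b$.

In the real case, the condition
\begin{equation}\label{UI}
\tau(c):=\vSbep[(|X_1|-c)^+]\to0\quad\text{as }c\to\infty
\end{equation}
ensures that $\umu=\vSbep[X_1]$ and $\lmu=-\vSbep[-X_1]$ exist and are finite. The result that we improve is the following.

\begin{proposition}[Zhang {\cite[Theorem 2.2]{Zhang}}]\label{propZ}
In the real case, assume \eqref{UI} and let $\lmu\le\lphi\le\uphi\le\umu$. Then
\begin{equation}\label{eqZ}
P\Big(C\Big\{\frac{S_n}{n}\Big\}=[\lphi(\bm X),\uphi(\bm X)]\Big)=1
\end{equation}
holds for some $P\in\mathscr P$ if $\lphi,\uphi$ are continuous on $\mathbb R^{\mathbb N}$, and for some $P\in\mathrm{core}(\Sbep)$ if they are finite-dimensional Borel functions.
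\end{proposition}

Remarks 2.3 and 2.4 of \cite{Zhang} extend this to the completions of the two classes in mean. The second of these remarks conjectures that it holds for all Borel functions on $\mathbb R^{\mathbb N}$.

Most of our conclusions take the following form.

\begin{definition}
A Borel set $A\subset\EN$ is attainable if, for every $P_0\in\mathscr P$ and every bounded finite-dimensional Borel function $\psi$, there is $P\in\mathscr P$ with
$$P(\bm X\in A)=1\quad\text{and}\quad E_P[\psi(\bm X)]\ge E_{P_0}[\psi(\bm X)].$$
\end{definition}

If $A$ is attainable, then $V(\bm X\in A)=1$ for $V=\VP,\outCapc,\upCapc$. Moreover, the members of $\mathscr P$ under which $\bm X\in A$ almost surely still represent $\Sbep$ on all bounded Lipschitz functions of finitely many $X_i$. Without moments, the role of the mean interval is taken by
\begin{equation}\label{Gamma}
\Gamma=\Big\{b\in\mathbb B:\ \VP\Big(\limsup_{n\to\infty}\Big\|\frac{S_n}{n}-b\Big\|<\epsilon\Big)>0\text{ for all }\epsilon>0\Big\}.
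\end{equation}
This set may be empty or unbounded. Our first theorem describes it.

\begin{theorem}\label{th1}
\begin{description}
\item[\rm (a)] $\Gamma$ is closed and convex. It contains $E_P[f(X_1)]$ for every $P\in\mathscr P$ with $E_P\|f(X_1)\|<\infty$, and
$$\VP\big(S_n/n\text{ converges to a point outside }\Gamma\big)=0.$$
In the real case with \eqref{UI}, $\Gamma=[\lmu,\umu]$.
\item[\rm (b)] Let $L\subset\Gamma$ be compact, and let $\varphi_i:E^i\to L$, $i\ge1$, be Borel maps. Then the set
$$\Big\{\bm x:\ \frac1n\sum_{i=1}^n\big(f(x_i)-\varphi_i(x_1,\ldots,x_i)\big)\to0\Big\}$$
is attainable. In particular, $S_n/n\to b$ almost surely under some $P\in\mathscr P$ if and only if $b\in\Gamma$.
\end{description}
\end{theorem}

Part (b) contains the convergence assertions of \cite[Theorem 2.1 (a), (b)]{Zhang}, where a member of $\mathscr P$ is obtained only for continuous $\varphi_i$. We now turn to cluster sets.

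\begin{definition}
A random continuum in $M\subset\mathbb B$ is a map $K$ from $\EN$ to the continua contained in $M$ such that $\{\bm x:K(\bm x)\subset U\}$ is Borel for every open $U\subset\mathbb B$. It is admissible if all these sets belong to $\Sigma$. A recoding is a map $T:\EN\to\EN$ each of whose coordinates is a finite-dimensional Borel function.
\end{definition}

The next theorem is the main result.

\begin{theorem}\label{th2}
If $K$ is an admissible random continuum in $\Gamma$, then there is $P\in\mathscr P$ with
\begin{equation}\label{eqmain}
P\Big(\frac{S_n}{n}\cl K(\bm X)\Big)=1.
\end{equation}
More precisely, for a random continuum $K$ in $\Gamma$ the following are equivalent.
\begin{description}
\item[\rm (i)] $K$ is admissible.
\item[\rm (ii)] There are finite-dimensional Borel maps $g_n:\EN\to\Gamma$ with $g_n(\bm x)\cl K(\bm x)$ for all $\bm x$.
\item[\rm (iii)] For every recoding $T$, the set $\{\bm x:s_n(\bm x)\cl K(T\bm x)\}$ is attainable.
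\item[\rm (iv)] For every recoding $T$, this set is non-empty.
\end{description}
\end{theorem}

The class of finite-dimensional Borel targets and the class of all Borel targets are both stable under recodings. By Theorem \ref{th2}, the admissible ones form the largest class of random continua in $\Gamma$ which has this stability and for which \eqref{eqmain} holds. In the real case the two end points obey opposite one-sided conditions.

\begin{corollary}\label{cor1}
In the real case, let $\lphi\le\uphi$ be functions from $\mathbb R^{\mathbb N}$ to $\Gamma$. The interval $[\lphi,\uphi]$ is admissible if and only if
\begin{equation}\label{limsup}
\lphi=\liminf_{n\to\infty}\lphi_n\quad\text{and}\quad\uphi=\limsup_{n\to\infty}\uphi_n\quad\text{pointwise}
\end{equation}
for two sequences of finite-dimensional Borel functions. In that case there is $P\in\mathscr P$ such that \eqref{eqZ} holds and
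$$\liminf_{n\to\infty}\frac{S_n}n=\lphi(\bm X),\qquad\limsup_{n\to\infty}\frac{S_n}n=\uphi(\bm X)\qquad P\text{-a.s.}$$
This applies in particular when $\lphi$ and $\uphi$ are of the first Baire class.
\end{corollary}

Corollary \ref{cor1} contains Proposition \ref{propZ}. It also covers the two completions in \cite{Zhang}, whose members are limits of finite-dimensional Borel functions outside a $\VP$-null set. The upper limit in \eqref{limsup} cannot be replaced by a lower limit, and this already refutes the conjecture.

\begin{proposition}\label{propC}
In the real case, assume \eqref{UI} and $\lmu<\umu$. Let $\varphi=\lmu$ on the $G_\delta$ set
$$G=\{\bm x:\ |s_n(\bm x)-\umu|<(\umu-\lmu)/2\text{ for infinitely many }n\},$$
and $\varphi=\umu$ outside $G$. Then $\varphi$ is a lower limit of finite-dimensional Borel functions, and the events $\{\limsup_nS_n/n=\varphi(\bm X)\}$ and $\{C\{S_n/n\}=\{\varphi(\bm X)\}\}$ are empty.
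\end{proposition}

An individual target may be realized without being admissible, so the recodings in Theorem \ref{th2} cannot be omitted. Indeed, arbitrary Borel targets are allowed if they use few enough coordinates. The threshold is exact.

\begin{theorem}\label{th3}
In the real case, assume \eqref{UI}. Let $I\subset\mathbb N$ be infinite and $\lmu\le\underline b\le\overline b\le\umu$.
\begin{description}
\item[\rm (a)] Suppose that $I$ has density $\delta$ and
\begin{equation}\label{density}
\overline b-\underline b\le(1-\delta)(\umu-\lmu).
\end{equation}
For any Borel functions $\lphi\le\uphi$ of $(x_i)_{i\in I}$ with values in $[\underline b,\overline b]$, there is $P\in\mathscr P$ under which $S_n/n\cl[\lphi(\bm X),\uphi(\bm X)]$ almost surely.
\item[\rm (b)] Suppose that $I$ has upper density $\delta$ and \eqref{density} fails. Then there is a Borel function $\varphi$ of $(x_i)_{i\in I}$ with values in $\{\underline b,\overline b\}$ such that $\VP(S_n/n\to\varphi(\bm X))=0$.
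\end{description}
In particular, when $\lmu<\umu$, every Borel function of $(X_i)_{i\in I}$ with values in $[\lmu,\umu]$ is the almost sure limit of $S_n/n$ under some $P\in\mathscr P$ if and only if $I$ has density zero.
\end{theorem}

Since $f$ is arbitrary, Theorem \ref{th2} also applies to empirical measures. Equip the probability measures on $E$ with the Prokhorov metric, and define admissible random continua in this space as above. Let $\Theta$ be the set of probability measures $\nu$ with $\int\varphi\,d\nu\le\Sbep[\varphi(X_1)]$ for all $\varphi\in C_{b,Lip}(E)$.

\begin{corollary}\label{cor2}
For every admissible random continuum $K$ in $\Theta$, there is $P\in\mathscr P$ under which $n^{-1}\sum_{i=1}^n\delta_{X_i}\cl K(\bm X)$ almost surely.
\end{corollary}

\begin{remark}\label{rkEx}
Without \eqref{UI}, $\Gamma$ can be larger than the closed convex hull of the means. In the real case, let $\Sbep[\varphi(X_1)]=\sup_{k\ge2}\int\varphi\,d\nu_k$ for $\varphi\in C_{b,Lip}(\mathbb R)$, where
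$$\nu_k=k^{-1}\delta_k+4^{-k}\delta_{-4^k}+(1-k^{-1}-4^{-k})\delta_0.$$
These laws are tight, so there is such an i.i.d.\ sequence satisfying (CC), by \cite[Lemma 3.3]{Zhang}. Then $E_P[X_1]=0$ for all $P\in\mathscr P$, but $1\in\Gamma$.
\end{remark}

\section{Preliminaries and Lemmas}\label{sectLem}

We construct processes on auxiliary probability spaces and then transfer their almost sure properties to a member of $\mathscr P$. An $E$-valued process $\bm\xi=(\xi_i)_{i\ge1}$ adapted to a filtration $(\mathcal G_i)_{i\ge0}$ is called {\em dominated} if
\begin{equation}\label{dom}
\ep[\varphi(\xi_i)\,|\,\mathcal G_{i-1}]\le\Sbep[\varphi(X_1)]\quad\text{a.s.},\qquad\varphi\in C_{b,Lip}(E),\ i\ge1.
\end{equation}
It is then also dominated for its natural filtration. Countably many dominated processes remain dominated on the product space with the product filtration. If countably many processes $\bm\xi^j$ are dominated for one filtration, and each index $j_i$ is $\mathcal G_{i-1}$-measurable, then $(\xi_i^{j_i})_{i\ge1}$ is dominated. Write $\mathcal F_i=\sigma(X_1,\ldots,X_i)$.

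Part (a) of the first lemma is known; see Guo and Li \cite{GuoLi} and \cite[Lemma 3.6]{Zhang}. Part (b) combines the induction in the proof of \cite[Theorem 2.1]{Zhang} with the standard barycentric representation of a closed convex hull \cite{Phelps}.

\begin{lemma}\label{lemT}
\begin{description}
\item[\rm (a)] Under every $P\in\mathscr P$, the process $\bm X$ is dominated for $(\mathcal F_i)$.
\item[\rm (b)] Let $\bm\eta$ be dominated, let $A\subset\EN$ be Borel with $\pr(\bm\eta\in A)=1$, and let $\psi$ be a bounded Borel function on $\EN$. Then some $P\in\mathscr P$ satisfies $P(\bm X\in A)=1$ and $E_P[\psi(\bm X)]\ge\ep[\psi(\bm\eta)]$.
\end{description}
\end{lemma}

{\bf Proof.} (a) For $0\le g\in C_{b,Lip}(E^{i-1})$, put $Y=g(\bm X|(i-1))\,(\varphi(X_i)-\Sbep[\varphi(X_1)])$. Independence gives $E_P[Y]\le\Sbep[Y]=0$. A finite signed Borel measure which gives a non-positive integral to every such $g$ is non-positive. This proves \eqref{dom}.

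(b) We first show that
\begin{equation}\label{dom2}
\ep[g(\bm\eta|n)]\le\Sbep[g(\bm X|n)],\qquad g\in C_{b,Lip}(E^n),\ n\ge1.
\end{equation}
The function $g'(u)=\Sbep[g(u,X_n)]$ is bounded and Lipschitz on $E^{n-1}$. By \eqref{dom}, $\ep[g(Y,\eta_n)]\le\ep[g'(Y)]$ for every countably valued $\mathcal G_{n-1}$-measurable $Y$. By uniform approximation this holds for $Y=\bm\eta|(n-1)$. Induction and independence give \eqref{dom2}.

The set $\mathscr R=\{P\bm X^{-1}:P\in\mathscr P\}$ is weakly compact. To see this, apply (CC) to the arctangents of the coordinates. The coordinatewise arctangent is a homeomorphism onto its image, and weak convergence of probabilities carried by this image is the same in the image as in $\mathbb R^{\mathbb N}$.

For a finite-dimensional bounded Lipschitz $g$, define $\widehat g\in C(\mathscr R)$ by $\widehat g(R)=\int g\,dR$. By \eqref{dom2}, $\ep[g(\bm\eta)]\le\max_{\mathscr R}\widehat g$. Thus $\widehat g\mapsto\ep[g(\bm\eta)]$ is a well-defined linear functional on a subspace of $C(\mathscr R)$, dominated by the maximum. By the Hahn--Banach and Riesz theorems, it is integration against a probability measure $\lambda$ on $\mathscr R$. Since these $g$ determine measures on $\EN$, the law of $\bm\eta$ is $\int R\,\lambda(dR)$.

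Hence $R(A)=1$ for $\lambda$-almost every $R$, while $\int\psi\,dR\ge\ep[\psi(\bm\eta)]$ on a set of positive $\lambda$-measure. Choose an $R$ with both properties. $\Box$

\begin{lemma}\label{lemG}
A point $b$ belongs to $\Gamma$ if and only if there is a dominated process $\bm\xi$ with $s_n(\bm\xi)\to b$ almost surely.
\end{lemma}

{\bf Proof.} The ``if'' part follows from Lemma \ref{lemT} (b). Let $b\in\Gamma$. For $k\ge1$, the event $A_k=\{\limsup_n\|S_n/n-b\|<2^{-k}\}$ has positive probability under some $P_k\in\mathscr P$. By L\'evy's zero--one law, there are $m_k$ and $C_k\in\mathcal F_{m_k}$ with $P_k(C_k)>0$ and $P_k(A_k\,|\,C_k)>1-2^{-k}$. Choose $n_1<n_2<\cdots$ with $n_k\ge m_k$ and
$$P_k\big(\|S_n-nb\|\le2^{-k}n\text{ for all }n\ge n_k\ \big|\ C_k\big)>1-2^{-k}.$$
Take independent processes $\bm\xi^k$, $k\ge0$, where $\bm\xi^0$ is dominated and $\bm\xi^k$ has law $P_k(\bm X\in\cdot\,|\,C_k)$ for $k\ge1$. By Lemma \ref{lemT} (a), $\bm\xi^k$ satisfies \eqref{dom} for $i>m_k$. Put $n_0=0$ and $\xi_i=\xi_i^k$ for $n_k<i\le n_{k+1}$. This process is dominated for the product filtration.

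By the Borel--Cantelli lemma, almost surely for all large $k$,
$$\Big\|\sum_{n_k<i\le n}(f(\xi_i)-b)\Big\|\le2^{1-k}n,\qquad n_k<n\le n_{k+1}.$$
Therefore $\limsup_n\|s_n(\bm\xi)-b\|\le\sum_{k\ge l}2^{1-k}$ for all large $l$. Let $l\to\infty$. $\Box$

\medskip
A {\em system} consists of a countable set $D=\{b_1,b_2,\ldots\}\subset\mathbb B$, listed with repetitions allowed, and processes $\bm\xi^b$, $b\in D$, which are dominated for one filtration and satisfy $s_n(\bm\xi^b)\to b$ almost surely. By Lemma \ref{lemG}, every non-empty countable subset of $\Gamma$ carries a system.

A {\em rule} is a sequence of Borel maps $a_i:\EN\to D$ such that $a_i(\bm x)$ depends only on $\bm x|(i-1)$. Given a rule, an integer $m\ge0$, and a further process $\bm\xi^*$ dominated for the same filtration, define the {\em steered process} recursively by
\begin{equation}\label{steer}
\eta_i=\xi_i^*\quad(i\le m),\qquad\eta_i=\xi_i^{a_i(\bm\eta)}\quad(i>m).
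\end{equation}
It is dominated. We may take for $\bm\xi^*$ an independent copy of $\bm X$ under $P_0$, with $m$ so large that a given $\psi$ depends only on $\bm x|m$. Lemma \ref{lemT} then yields the following principle.
\begin{description}
\item[\rm (A)] If, for some system and rule, every steered process lies almost surely in the Borel set $A$, then $A$ is attainable.
\end{description}

The next lemma replaces all moment estimates. Let $I_k=\{2^k+1,\ldots,2^{k+1}\}$, $k\ge0$.

\begin{lemma}\label{lemS}
For every system there are integers $1\le\kappa_k\nearrow\infty$ with the following property. Suppose that, for all large $k$ and all $\bm x$, the sequence $(a_i(\bm x))_{i\in I_k}$ takes its values in $\{b_1,\ldots,b_{\kappa_k}\}$ and consists of at most $\kappa_k$ constant runs. Then every steered process satisfies
$$s_n(\bm\eta)-\frac1n\sum_{i=1}^na_i(\bm\eta)\to0\quad\text{a.s.}$$
\end{lemma}

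{\bf Proof.} For fixed $j$,
$$M_{j,k}:=2^{-k}\max_{l\le j}\ \max_{n\le2^{k+1}}n\|s_n(\bm\xi^{b_l})-b_l\|\to0\quad\text{a.s. as }k\to\infty.$$
Choose $k_1<k_2<\cdots$ with $\pr(\sup_{k\ge k_j}M_{j,k}>j^{-2})\le2^{-j}$. Put $\kappa_k=j$ for $k_j\le k<k_{j+1}$, and $\kappa_k=1$ for $k<k_1$. Then $\kappa_kM_{\kappa_k,k}\to0$ almost surely.

For large $k$, the sum of $f(\eta_i)-a_i(\bm\eta)$ over a constant run in $I_k$, or over an initial part of it, is a difference of two centred partial sums of one $\bm\xi^{b_l}$ with $l\le\kappa_k$. So
$$\max_{n\in I_k}\Big\|\sum_{2^k<i\le n}\big(f(\eta_i)-a_i(\bm\eta)\big)\Big\|\le2^{k+1}\kappa_kM_{\kappa_k,k}=o(2^k)\quad\text{a.s.}$$
Summing over the dyadic blocks proves the lemma. $\Box$

\medskip
The following lemma produces a walk which approaches and explores $K(\bm x)$, although each of its positions uses only finitely many coordinates of $\bm x$. Related descriptions of real-valued upper limits on trees are studied by Elekes et al.\ \cite{Elekes}.

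\begin{lemma}\label{lemW}
Let $D\subset\mathbb B$ be countable, and let $K$ be an admissible random continuum in $\overline D$. There are finite-dimensional Borel maps $g_r:\EN\to D$, each with finite range, such that for every $\bm x$
$$g_r(\bm x)\cl K(\bm x)\quad\text{and}\quad\|g_{r+1}(\bm x)-g_r(\bm x)\|\to0.$$
\end{lemma}

{\bf Proof.} {\em Step 1.} We construct finite sets which accumulate exactly on $K$. Let $O_1,O_2,\ldots$ be a base of the topology of $\mathbb B$. For each finite union $U$ of these sets, write $\{K\subset U\}$ as a countable union of sets $F$, each a countable intersection of Borel cylinders. List all the resulting pairs as $(U_j,F_j)$, $j\ge1$. Then $\bm x\in F_j$ implies $K(\bm x)\subset U_j$. By the compactness of $K(\bm x)$,
\begin{equation}\label{cover}
\text{for every open }O\supset K(\bm x)\text{ there is }j\text{ with }\bm x\in F_j\text{ and }U_j\subset O.
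\end{equation}
Write $F_j=\bigcap_nF_{j,n}$, with Borel cylinders $F_{j,n}$ decreasing in $n$.

Choose non-empty finite sets $D_1\subset D_2\subset\cdots\subset D$ such that $D_k$ meets each of the sets
$$O_l\cap\bigcap_{j\in J}U_j,\qquad l\le k,\ J\subset\{1,\ldots,k\},$$
that meets $\overline D$. An intersection over an empty index set means $\mathbb B$. Put $A_{k,k-1}=\emptyset$ and, for $n\ge k$,
$$A_{k,n}(\bm x)=D_k\cap\bigcap\{U_j:\ j\le k,\ \bm x\in F_{j,n}\}.$$
As $n$ grows, these sets increase and are eventually equal to
$$A_k(\bm x)=D_k\cap\bigcap\{U_j:\ j\le k,\ \bm x\in F_j\}.$$
Define
$$Z_n(\bm x)=\bigcup_{k\le n}\big(A_{k,n}(\bm x)\setminus A_{k,n-1}(\bm x)\big)\subset D_n.$$
This is a finite-dimensional Borel function of $\bm x$ with finitely many values. Fix $\bm x$ and omit it from the notation. We claim:
\begin{description}
\item[\rm (W1)] for every open $O\supset K$, we have $Z_n\subset O$ for all large $n$;
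\item[\rm (W2)] for every $m$, $K$ is contained in the closure of $\bigcup_{n\ge m}Z_n$.
\end{description}
For (W1), take $j$ from \eqref{cover}. If $k\ge j$, then $A_k\subset O$. For each of the finitely many $k<j$, the set $A_{k,n}\setminus A_{k,n-1}$ is empty for large $n$.

For (W2), let $y\in K\cap O_l$ and $k\ge l\vee m$. The point $y$ lies in $\overline D$ and in every $U_j$ with $\bm x\in F_j$. By the choice of $D_k$, the set $A_k$ meets $O_l$. Finally, $A_k\subset\bigcup_{n\ge k}Z_n$.

{\em Step 2.} We join the sets $Z_n$ by short steps. For $1\le m\le n$, let $G_{m,n}$ be the graph with vertex set $Z_m\cup\cdots\cup Z_n$ in which two points are adjacent if their distance is less than $1/m$. Start from a fixed $u_0\in D_1$. Stage $n$ of the walk starts at $u_{n-1}$ and ends at a point $u_n$, as follows.

If $Z_n=\emptyset$, stay at $u_{n-1}$. Otherwise let $m(n)$ be the largest $m\le n$ for which $\{u_{n-1}\}\cup Z_n$ lies in one component of $G_{m,n}$. Walk along edges of $G_{m(n),n}$ through all points of $Z_n$, and end in $Z_n$. If there is no such $m$, put $m(n)=0$ and visit the points of $Z_n$ directly. At most $|D_n|^2$ steps are needed, and we repeat the last point to make exactly $|D_n|^2$ steps. All choices are made in a fixed way depending only on $Z_1,\ldots,Z_n$. The position $g_r$ after $r$ steps is therefore a finite-dimensional Borel function with finite range.

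By (W2), infinitely many $Z_n$ are non-empty. So for large $n$ we have $u_{n-1}\in Z_{n'}$, where $n'<n$ and $n'\to\infty$. We show that $m(n)\to\infty$ along those $n$ with $Z_n\ne\emptyset$.

Fix $m$ and put $\epsilon=1/(3m)$. By (W2) and compactness, for large $n$ every point of $K$ is at distance less than $\epsilon$ from a vertex of $G_{m,n}$. By (W1), for large $n$ the points of $\{u_{n-1}\}\cup Z_n$ are vertices of $G_{m,n}$ at distance less than $\epsilon$ from $K$. Since $K$ is connected, any two of its points are joined by a finite chain in $K$ with steps shorter than $\epsilon$. Replacing the points of such a chain by nearby vertices gives a walk in $G_{m,n}$. Hence $m(n)\ge m$ for large $n$.

It follows that the step lengths tend to zero and, by (W1), that $\dist(g_r,K)\to0$. Every point of $Z_n$ is visited in stage $n$, so (W2) gives $K\subset C\{g_r\}$. $\Box$

\medskip
Following a fine chain in ever longer blocks is a classical way to prescribe a deterministic cluster set; see Sigmund \cite{Sigmund}. Lemma \ref{lemW} allows this to be done when the target depends on the path being constructed.

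\begin{lemma}\label{lemK}
Given a system with set $D$ and an admissible random continuum $K$ in $\overline D$, there is a rule for which every steered process satisfies $s_n(\bm\eta)\cl K(\bm\eta)$ almost surely.
\end{lemma}

{\bf Proof.} Take $\kappa_k$ from Lemma \ref{lemS} and $g_r$ from Lemma \ref{lemW}. Let $c_r$ be a constant bounding $\|b_1\|,\|g_1\|,\ldots,\|g_r\|$. Choose $k(1)<k(2)<\cdots$ so that, with $N_r=2^{k(r)}$, the map $g_r$ depends only on $\bm x|N_r$, its range lies in $\{b_1,\ldots,b_{\kappa_{k(r)}}\}$, and $N_{r+1}\ge rc_rN_r$. Put
$$a_i=b_1\quad(i\le N_1),\qquad a_i=g_r\quad(N_r<i\le N_{r+1}).$$
This is a rule, and it satisfies the hypothesis of Lemma \ref{lemS}.

Let $\bar a_n=n^{-1}\sum_{i\le n}a_i$. Then $\|\bar a_{N_{r+1}}-g_r\|\le2c_rN_r/N_{r+1}\le2/r$. For $N_{r+1}\le n\le N_{r+2}$, the point $\bar a_n$ lies on the segment from $\bar a_{N_{r+1}}$ to $g_{r+1}$, so
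$$\|\bar a_n-g_r\|\le2/r+\|g_{r+1}-g_r\|.$$
Thus $\bar a_n(\bm x)\cl K(\bm x)$ for every $\bm x$, and in particular for $\bm x=\bm\eta$. Lemma \ref{lemS} completes the proof. $\Box$

\medskip
The necessity part of Theorem \ref{th2} rests on an analogue of Hurewicz's theorem for the class $\Sigma$. It implies that a Borel set which is $F_\sigma$ for the product of the discrete topologies belongs to $\Sigma$. The corresponding fact for open sets is due to Maitra, Pestien and Ramakrishnan \cite{MPR}. Barua and Maitra \cite{BM} treat higher levels under an additional set-theoretic hypothesis and leave the second level open in ZFC, so we give a full proof. The method is a transfinite derivation in the spirit of Saint-Raymond \cite{SR}, with a pigeonhole argument on countable ordinals of the kind used by Miller \cite{Miller}.

We use the usual closure properties of analytic sets in Polish spaces and two separation theorems \cite[Theorems 14.7 and 28.5]{Kechris}. By Lusin's theorem, disjoint analytic sets are separated by a Borel set. By Novikov's theorem, countably many analytic sets with empty intersection have Borel supersets with empty intersection.

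\begin{lemma}\label{lemH}
Let $A\subset\EN$ be Borel and $A\notin\Sigma$. There is a map $h:\{0,1\}^{\mathbb N}\to\EN$, each coordinate of which depends on finitely many coordinates, such that
$$h(\bm e)\in A\iff e_i=1\text{ for infinitely many }i.$$
\end{lemma}

{\bf Proof.} Let $\mathcal N=\mathbb N^{\mathbb N}$. Since $A$ is Borel and non-empty, there is a continuous surjection $\pi:\mathcal N\to A$. Let $W$ be the disjoint union of the Polish spaces $\mathbb N^n\times E^n$, $n\ge1$. Put
$$p_n(y)=(y|n,\pi(y)|n)\in W,\qquad R_0=\bigcup_np_n(\mathcal N).$$
Let $\mathcal C$ be the set of sequences $(q_0,q_1,\ldots)$ in $R_0$ of the form
\begin{equation}\label{fan}
q_m=(t_m,\bm v|(n+m)),\qquad t_m|n=t_0\qquad(m\ge0),
\end{equation}
where $n\ge1$, $\bm v\in A^c$ and $t_m\in\mathbb N^{n+m}$. For countable ordinals define
$$R_{\alpha+1}=\{q_0:\ (q_m)_{m\ge0}\in\mathcal C\text{ and }q_m\in R_\alpha\text{ for all }m\ge0\},$$
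and take intersections at limit ordinals. The sets $\mathcal C$ and $R_\alpha$ are analytic, and $R_\alpha$ decreases with $\alpha$.

{\em Step 1.} We show that $R_\alpha\ne\emptyset$ for all $\alpha<\omega_1$. Call $Y\subset\mathcal N$ {\em small} if $\pi(Y)\subset H\subset A$ for some $H\in\Sigma$. Countable unions of small sets are small, and $\mathcal N$ is not small. It is therefore enough to prove the following assertion by induction on $\alpha$:
\begin{quote}
If $Y$ is Borel and each $y\in Y$ has $p_n(y)\notin R_\alpha$ for some $n$, then $Y$ is small.
\end{quote}
For $\alpha=0$ such a set is empty. Let $\alpha>0$. The analytic sets $Y\cap p_n^{-1}(R_{\beta+1})$, $n\ge1$, $\beta<\alpha$, have empty intersection. By Novikov's theorem, $Y$ is a countable union of Borel sets, each disjoint from one of them. We split these further according to $y|n$. So we may assume that, for fixed $n$, $\beta<\alpha$ and $t\in\mathbb N^n$,
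\begin{equation}\label{piece}
y|n=t\quad\text{and}\quad p_n(y)\notin R_{\beta+1}\qquad\text{for all }y\in Y.
\end{equation}
Consider the analytic sets
$$Y^*=\{y\in Y:p_l(y)\in R_\beta\text{ for all }l\},\qquad
H_l=\{\bm x:\ \bm x|l=\pi(y)|l\text{ for some }y\in Y^*\}.$$
Suppose that $\bm v\in A^c\cap\bigcap_lH_l$. For each $m\ge0$ choose $y_m\in Y^*$ with $\pi(y_m)|(n+m)=\bm v|(n+m)$. The points $q_m=p_{n+m}(y_m)$ lie in $R_\beta$ and satisfy \eqref{fan}. Thus $p_n(y_0)\in R_{\beta+1}$, contrary to \eqref{piece}. Hence $A^c\cap\bigcap_lH_l=\emptyset$.

By Novikov's theorem, there are Borel sets $H_l'\supset H_l$ with $\bigcap_lH_l'\subset A$. The projections of $H_l$ and $(H_l')^c$ to $E^l$ are disjoint analytic sets. By Lusin's theorem, there is a Borel cylinder $H_l''$ with $H_l\subset H_l''\subset H_l'$. The set $H=\bigcap_lH_l''$ belongs to $\Sigma$ and satisfies $\pi(Y^*)\subset H\subset A$.

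Now $Y\cap\pi^{-1}(H)$ is small. The Borel set $Y\setminus\pi^{-1}(H)$ misses $Y^*$, so it is small by the induction hypothesis for $\beta$. Thus $Y$ is small.

{\em Step 2.} By Step 1, $\mathcal C\ne\emptyset$. Let $\gamma=(\gamma_0,\gamma_1,\ldots)$ be a continuous map of $\mathcal N$ onto $\mathcal C$. List all pairs of positive integers as $(j_k,m_k)$, $k\ge2$, with $j_k<k$. We find $z_1,z_2,\ldots\in\mathcal N$ such that
\begin{equation}\label{link}
\gamma_0(z_k)=\gamma_{m_k}(z_{j_k}),\qquad k\ge2.
\end{equation}
Let $\mathcal Z_{l,\alpha}$ be the set of $(z_1,\ldots,z_l)$ which satisfy \eqref{link} for $2\le k\le l$ and have $\gamma_m(z_k)\in R_\alpha$ for all $k\le l$ and $m\ge0$. These sets decrease with $\alpha$. We have $\mathcal Z_{1,\alpha}\ne\emptyset$ because $R_{\alpha+1}\ne\emptyset$. By the definition of $R_{\alpha+1}$, every element of $\mathcal Z_{l,\alpha+1}$ extends to an element of $\mathcal Z_{l+1,\alpha}$.

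Call $(\sigma_1,\ldots,\sigma_l)\in(\mathbb N^l)^l$ {\em good} if, for every $\alpha<\omega_1$, it equals $(z_1|l,\ldots,z_l|l)$ for some element of $\mathcal Z_{l,\alpha}$. There are only countably many tuples, and a countable set of countable ordinals is bounded below $\omega_1$. So there is $\alpha_0<\omega_1$ such that, for all $l$, every element of $\mathcal Z_{l,\alpha_0}$ yields a good tuple.

In particular there is a good tuple with $l=1$. Given a good $l$-tuple, realize it in $\mathcal Z_{l,\alpha_0+1}$ and extend to $\mathcal Z_{l+1,\alpha_0}$. This gives a good $(l+1)$-tuple whose first $l$ words extend the given ones. Continuing, we obtain increasing words which determine $z_1,z_2,\ldots$. Each $(z_1,\ldots,z_k)$ is a limit of tuples satisfying the first $k-1$ equations in \eqref{link}. So \eqref{link} holds by the continuity of $\gamma$.

{\em Step 3.} Let $n_k$ and $\bm v_k\in A^c$ be the data in \eqref{fan} for $\gamma(z_k)$. Given $\bm e$, we write down $\bm x=h(\bm e)$ term by term, keeping a current index $k$. Start with $k=1$ and $\bm x|n_1=\bm v_1|n_1$. At step $i\ge1$, let $x_{n_1+i}$ be the term of $\bm v_k$ in that position. Then, if $e_i=1$, replace $k$ by the least $k'$ with
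$$\gamma_0(z_{k'})=\gamma_{n_1+i-n_k}(z_k),$$
which exists by \eqref{link}. By induction, after step $i$ the current index satisfies $n_k\le n_1+i$ and $\bm v_k|(n_1+i)=\bm x|(n_1+i)$. Hence the construction is well defined, and each coordinate of $h$ depends on finitely many $e_i$.

If $\bm e$ has finitely many ones, then $\bm x=\bm v_k\notin A$ for the last index $k$. Otherwise the successive points $\gamma_0(z_k)$ properly extend one another, by \eqref{fan}. They thus have the form $(y|n,\bm x|n)$ for one $y\in\mathcal N$ and infinitely many $n$. They belong to $R_0$, so $(y|n,\bm x|n)=p_n(y_n)$ for some $y_n\in\mathcal N$. Along these $n$ we have $y_n\to y$ and $\pi(y_n)\to\bm x$. Therefore $\bm x=\pi(y)\in A$. $\Box$

\medskip
The last lemma is a routine truncation estimate.

\begin{lemma}\label{lemU}
In the real case, assume \eqref{UI}. Then $\sup_{P\in\mathscr P}E_P[X_1]=\umu$ and $\inf_{P\in\mathscr P}E_P[X_1]=\lmu$. There are constants $\rho_n\to0$ such that, for all $P\in\mathscr P$ and $J\subset\{1,\ldots,n\}$,
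$$E_P\Big[\dist\Big(\frac1n\sum_{i\in J}X_i,\ \frac{|J|}{n}[\lmu,\umu]\Big)\Big]\le\rho_n.$$
\end{lemma}

{\bf Proof.} For $c'>c$ we have $|X_i^{(c')}-X_i^{(c)}|=(|X_i|-c)^+\wedge(c'-c)$. Letting $c'\to\infty$ shows that each of
$$E_P|X_i-X_i^{(c)}|,\qquad|\Sbep[X_1^{(c)}]-\umu|,\qquad|\Sbep[-X_1^{(c)}]+\lmu|$$
is at most $\tau(c)$. This gives the first assertion. By Lemma \ref{lemT} (a), $E_P[X_i^{(c)}|\mathcal F_{i-1}]$ lies in $[\lmu-\tau(c),\umu+\tau(c)]$. The variables $X_i^{(c)}-E_P[X_i^{(c)}|\mathcal F_{i-1}]$ are orthogonal and have second moments at most $c^2$. So the expected distance is at most $cn^{-1/2}+2\tau(c)$. Take $c=n^{1/4}$. $\Box$

\section{Proofs}\label{sectProof}

{\bf Proof of Theorem \ref{th1}.} {\em Step 1.} The complement of $\Gamma$ is the union of the open balls with centre $b$ and radius $\epsilon$ for which
$$\VP\big(\limsup_n\|S_n/n-b\|<\epsilon\big)=0.$$
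So $\Gamma$ is closed. By separability, countably many of these balls cover $\Gamma^c$. Hence convergence to a point of $\Gamma^c$ is a $\VP$-null event.

Let $P\in\mathscr P$ and $E_P\|f(X_1)\|<\infty$. A classical i.i.d.\ sequence $\bm\xi$ with marginal law $PX_1^{-1}$ is dominated. The strong law in separable Banach spaces \cite[Corollary 7.10]{LT} gives $s_n(\bm\xi)\to E_P[f(X_1)]$ almost surely. By Lemma \ref{lemG}, this mean is in $\Gamma$.

{\em Step 2.} We prove convexity. Given a system, take $\kappa_k$ from Lemma \ref{lemS}. Choose integers $q_k\nearrow\infty$ with $q_0=0$, $q_{k+1}-q_k\in\{0,1\}$ and $2^{q_k}\le\kappa_k$. Cut each $I_k$ into $2^{q_k}$ intervals of length $2^{k-q_k}$. Together with $J_1=\{1\}$, these form consecutive intervals $J_1,J_2,\ldots$. Their lengths $\ell_j$ are non-decreasing, and $\ell_j=o(\min J_j)$.

For $b,b'\in\Gamma$, take a system with $D=\{b,b'\}$. Let $a_i=b$ on the odd-numbered intervals and $a_i=b'$ on the others. Up to any time $n\in J_j$, the numbers of indices of the two kinds differ by at most $\ell_j=o(n)$. By Lemmas \ref{lemS} and \ref{lemG}, $(b+b')/2\in\Gamma$. Since $\Gamma$ is closed, it is convex.

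In the real case with \eqref{UI}, it now follows from Lemma \ref{lemU} that $\Gamma\supset[\lmu,\umu]$. That lemma and Fatou's lemma also give $\liminf_n\dist(S_n/n,[\lmu,\umu])=0$ almost surely under each $P\in\mathscr P$. By \eqref{Gamma}, $\Gamma\subset[\lmu,\umu]$. This proves (a).

{\em Step 3.} For (b), replace $L$ by its closed convex hull, which is compact and contained in $\Gamma$. Take a system with $D$ dense in $\Gamma$, and the intervals $J_j$ of Step 2. Put
$$v_j=\frac1{\ell_j}\sum_{i\in J_j}\varphi_i\in L.$$
Let $j(i)$ be the index with $i\in J_{j(i)}$. Put $a_1=b_1$. For $i\in I_k$, let $a_i$ be the first of the points $b_1,\ldots,b_{\kappa_k}$ nearest to $v_{j(i)-1}$. This is a rule satisfying the hypothesis of Lemma \ref{lemS}. By the compactness of $L$, $\|a_i-v_{j(i)-1}\|\to0$.

With $c=\max_{y\in L}\|y\|$, we have for $n\in J_j$, $j\ge2$,
$$\Big\|\sum_{i=1}^n\varphi_i-\sum_{i=2}^nv_{j(i)-1}\Big\|
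\le c\sum_{l=1}^{j-2}(\ell_{l+1}-\ell_l)+c\,\ell_{j-1}+2c\,\ell_j\le4c\,\ell_j=o(n).$$
Hence $n^{-1}\sum_{i\le n}(a_i-\varphi_i)\to0$ at every $\bm x$. Lemma \ref{lemS} and (A) give (b). $\Box$

\bigskip
{\bf Proof of Theorem \ref{th2}.} We first check measurability. For a random continuum $K$, the function $\dist(y,K(\bm x))$ is Borel in $\bm x$ and Lipschitz in $y$, hence jointly Borel. The relation $s_n\cl K$ holds exactly when $\dist(s_n,K)\to0$ and $\liminf_n\|s_n-y\|\le\dist(y,K)$ for all $y$ in a countable dense subset of $\mathbb B$. So it defines a Borel set.

(i)$\Rightarrow$(ii) is Lemma \ref{lemW}, with $D$ dense in $\Gamma$. Conversely, under (ii), for open $U\ne\mathbb B$,
$$\{K\subset U\}=\bigcup_{j}\bigcap_{n\ge j}\{\dist(g_n,U^c)\ge1/j\}\in\Sigma.$$

(i)$\Rightarrow$(iii). The preimage of a Borel cylinder under a recoding is a Borel cylinder. So $K\circ T$ is admissible. Apply Lemma \ref{lemK} to $K\circ T$ and a system with $D$ dense in $\Gamma$, and then use (A). Taking $T$ to be the identity gives \eqref{eqmain}.

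(iii)$\Rightarrow$(iv) is immediate.

(iv)$\Rightarrow$(i). Suppose that $A=\{K\subset U\}\notin\Sigma$ for some open $U$. The closed set $F=\Gamma\setminus U$ is non-empty, since otherwise $A=\EN$. Define recursively
$$e_n(\bm x)=1\quad\text{if}\quad\dist(s_n(\bm x),F)<\Big(1+\sum_{i<n}e_i(\bm x)\Big)^{-1},$$
and $e_n(\bm x)=0$ otherwise. Each $e_n$ is a finite-dimensional Borel function. Infinitely many $e_n(\bm x)$ equal $1$ if and only if $\liminf_n\dist(s_n(\bm x),F)=0$. With $h$ from Lemma \ref{lemH}, the map $T\bm x=h(e_1(\bm x),e_2(\bm x),\ldots)$ is a recoding, and
\begin{equation}\label{diag}
K(T\bm x)\cap F=\emptyset\iff\liminf_{n\to\infty}\dist(s_n(\bm x),F)=0.
\end{equation}
If $s_n(\bm x)\cl K(T\bm x)$, then the lower limit in \eqref{diag} is the distance from the compact set $K(T\bm x)$ to $F$. This distance is zero exactly when the two sets meet, which contradicts \eqref{diag}. So (iv) fails for this $T$. $\Box$

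\bigskip
{\bf Proof of Corollary \ref{cor1}.} If $K=[\lphi,\uphi]$ is admissible, then \eqref{limsup} holds with $\lphi_n=\uphi_n=g_n$ from Theorem \ref{th2} (ii). Conversely, $\{K\subset U\}$ is the union of the sets $\{\lphi>p\}\cap\{\uphi<q\}$ over the rationals $p<q$ with $(p,q)\subset U$. Under \eqref{limsup},
$$\{\lphi>p\}=\bigcup_j\bigcap_{n\ge j}\{\lphi_n\ge p+1/j\},\qquad
\{\uphi<q\}=\bigcup_j\bigcap_{n\ge j}\{\uphi_n\le q-1/j\},$$
and both sets belong to $\Sigma$. For functions of the first Baire class, these level sets are $F_\sigma$, and so again belong to $\Sigma$. The remaining assertions follow from \eqref{eqmain}. $\Box$

\bigskip
{\bf Proof of Proposition \ref{propC}.} Let $\varphi_n=\lmu$ if $|s_n-\umu|<(\umu-\lmu)/2$, and $\varphi_n=\umu$ otherwise. Then $\varphi=\liminf_n\varphi_n$. On $G$, the sequence $s_n$ has a cluster point which is at least $(\lmu+\umu)/2>\varphi$. Outside $G$, the value $\varphi=\umu$ is not a cluster point. In either case both equalities fail. $\Box$

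\bigskip
{\bf Proof of Theorem \ref{th3}.} Let $N(n)=|I\cap\{1,\ldots,n\}|$.

(a) By \eqref{density}, there is $\mu\in[\lmu,\umu]$ with
$$[\underline b,\overline b]\subset\delta\mu+(1-\delta)[\lmu,\umu].$$
Let $D$ be countable and dense in $[\underline b,\overline b]$. Write each $b\in D$ as $\delta\mu+(1-\delta)b'$ with $b'\in[\lmu,\umu]$. By Theorem \ref{th1} (a) and Lemma \ref{lemG}, there are independent dominated processes $\bm\zeta$ and $\bm\zeta^b$, $b\in D$, whose sample means converge to $\mu$ and $b'$, respectively. Put
$$\xi_i^b=\zeta_{N(i)}\quad(i\in I),\qquad\xi_i^b=\zeta^b_{i-N(i)}\quad(i\notin I).$$
These processes are dominated for the filtration that they jointly generate, and $s_n(\bm\xi^b)\to b$ almost surely. So they form a system. All its members have the same coordinates on $I$.

Take the conditional expectations of $\lphi$ and $\uphi$ given $(x_i)_{i\in I,\,i\le n}$, under the law of these common coordinates. Choose Borel versions with $\underline b\le\lphi_n\le\uphi_n\le\overline b$. By Corollary \ref{cor1},
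$$K=[\liminf_n\lphi_n,\ \limsup_n\uphi_n]$$
is admissible. Lemma \ref{lemK}, with $m=0$ in \eqref{steer}, gives a dominated process $\bm\eta$ with $s_n(\bm\eta)\cl K(\bm\eta)$ almost surely. Whatever the rule is, $\eta_i=\zeta_{N(i)}$ for $i\in I$. So the martingale convergence theorem gives $K(\bm\eta)=[\lphi(\bm\eta),\uphi(\bm\eta)]$ almost surely. Apply Lemma \ref{lemT} (b).

(b) Choose $n_k\nearrow\infty$ with $N(n_k)/n_k\to\delta$ and $\sum_k\rho_{n_k}<\infty$. Put
$$w_k(\bm x)=\frac1{n_k}\sum_{i\in I,\,i\le n_k}x_i.$$
By Lemma \ref{lemU}, almost surely under each $P\in\mathscr P$,
\begin{equation}\label{offI}
\dist\Big(\frac{S_{n_k}}{n_k}-w_k(\bm X),\ (1-\delta)[\lmu,\umu]\Big)\to0.
\end{equation}
Since \eqref{density} fails, there is $\theta$ with
$$\underline b-(1-\delta)\lmu<\theta<\overline b-(1-\delta)\umu.$$
Let $\varphi=\underline b$ if $\limsup_kw_k>\theta$, and $\varphi=\overline b$ otherwise. Suppose that \eqref{offI} holds. If $S_n/n\to\overline b$, then $\liminf_kw_k(\bm X)>\theta$, so $\varphi(\bm X)=\underline b$. If $S_n/n\to\underline b$, then $\limsup_kw_k(\bm X)<\theta$, so $\varphi(\bm X)=\overline b$. Since $\underline b<\overline b$, this proves (b).

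For the last assertion, take $\underline b=\lmu$ and $\overline b=\umu$. $\Box$

\bigskip
{\bf Proof of Corollary \ref{cor2}.} Choose a convergence-determining sequence $h_j\in C_{b,Lip}(E)$ with $|h_j|\le1$. The map $\iota(\nu)=(2^{-j}\int h_j\,d\nu)_{j\ge1}$ is an affine homeomorphism from the probability measures on $E$ onto a subset of $\mathbb B=\ell^2$. Put $f(x)=\iota(\delta_x)$. Then $S_n/n$ is the image of the empirical measure.

For $\nu\in\Theta$, a classical i.i.d.\ sequence with marginal law $\nu$ is dominated. So $\iota(\nu)\in\Gamma$ by the classical strong law and Lemma \ref{lemG}. Thus $\iota(K)$ is an admissible random continuum in $\Gamma$, and Theorem \ref{th2} applies. For compact $K$, the condition $\dist(y_n,K)\to0$ means that $y_n$ eventually lies in every neighbourhood of $K$. Hence $\iota^{-1}$ preserves the relation $\cl$. $\Box$

\bigskip
{\bf Proof of Remark \ref{rkEx}.} The set $\{\delta_0,\nu_2,\nu_3,\ldots\}$ is weakly compact. By the barycentre argument of Lemma \ref{lemT}, each $PX_1^{-1}$ is a mixture of its members. These have mean $0$ and first absolute moment at most $2$, so $E_P[X_1]=0$.

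Take independent variables $\xi_i$ with law $\nu_k$ for $i\in I_k$, $k\ge2$, and with law $\nu_2$ for $i\le4$. This process is dominated. Since $\sum_k2^k4^{-k}<\infty$, almost surely only finitely many $\xi_i$ are negative. For $i\in I_k$, $k\ge2$, the variable $\xi_i^+$ has mean $1$ and variance at most $k$. Kolmogorov's variance criterion gives $s_n(\bm\xi)\to1$ almost surely, and so $1\in\Gamma$ by Lemma \ref{lemG}. $\Box$

\end{document}
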